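\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}

\begin{document}

\title[QUOTIENTS OF TORUS ENDOMORPHISMS: A SHORT PROOF]{A SHORT PROOF THAT QUOTIENTS OF TORUS ENDOMORPHISMS HAVE PARABOLIC ORBIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Llavayol and Xavier answered a question of Bonk and Meyer by proving that the orbifold of a quotient of a torus endomorphism is always parabolic. We give a short proof, based on path lifting and one count.
\end{abstract}
\maketitle

\section{Introduction}

Let $h$ be an orientation preserving branched covering map between closed surfaces. We write $\deg(h)$ for its degree, $\deg(h,x)$ for its local degree at $x$, and $S_h$ for the finite set of its \textit{critical points}, those where $\deg(h,x)\geq 2$.

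Such a map $f:S^2\to S^2$, of degree at least two, is a \textit{Thurston map} when its \textit{postcritical set} $P_f=\bigcup_{k\geq 1}f^k(S_f)$ is finite. In that case, consider the functions $\nu:S^2\to\{1,2,\ldots,\infty\}$ for which
\begin{itemize}
\item[(a)] $\nu=1$ outside $P_f$,
\item[(b)] $\nu(q)\deg(f,q)$ divides $\nu(f(q))$ for every $q\in S^2$.
\end{itemize}
The least of them is the \textit{ramification function} $\nu_f$. The \textit{orbifold} $\mathcal O_f=(S^2,\nu_f)$ is called \textit{parabolic} when its Euler characteristic
\[ \chi(\mathcal O_f)=2-\sum_{p\in P_f}\left(1-\frac{1}{\nu_f(p)}\right) \]
vanishes.

A map $f:S^2\to S^2$ is a \textit{quotient of a torus endomorphism} if $f\pi=\pi F$ for some branched covering map $\pi:T^2\to S^2$ and some unbranched, orientation preserving covering map $F:T^2\to T^2$ of degree at least two. Then $f$ is a Thurston map (Lemma 3.12 in \cite{BM}), so its orbifold is defined. Apart from textbook facts on coverings, this is the only result we quote.

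Bonk and Meyer asked in \cite{BM} whether this orbifold must be parabolic. They showed that this happens exactly when $\deg(\pi,\cdot)$ is constant on each fiber of $\pi$ (Lemma 3.13 in \cite{BM}), and they settled the expanding case in \cite{BM2}. The general case is due to Llavayol and Xavier \cite{LX}:

\begin{teo}\label{teo}
The orbifold of every quotient of a torus endomorphism is parabolic.
\end{teo}

We know of two earlier proofs. Both start by changing the pair $(F,\pi)$, lowering the degree of $\pi$ until $F$ is injective on the generic fiber of $\pi$. In \cite{LX} this is done by repeatedly dividing the torus by groups of deck transformations. Injectivity then gives surjectivity between generic fibers, which is extended to the iterates of $F$ and, by a limit argument, to all fibers. Pakovich \cite{P1} removes the common compositional right factors of $F$ and $\pi$. He then applies a ramification theorem for such reduced diagrams, together with his theory of minimal holomorphic maps between orbifolds. His method also covers semiconjugacies between two maps of the sphere, which we do not consider.

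The proof given here has no reduction step. It works with the given $F$ and $\pi$, and $F$ need not be injective or surjective between fibers. We construct one path (Lemma \ref{closed}), and its lifts give a formula for the local degree of $\pi$ that is the same at all points of a fiber (Lemma \ref{fiber}). The theorem then follows from the Riemann--Hurwitz formula.

Several ingredients are borrowed. The plan of proving constancy on fibers is that of \cite{BM}, and Section \ref{par} reproves the half of their criterion that we need. The device of computing a local degree of $\pi$ at an iterated preimage that is not postcritical appears in Section 3 of \cite{LX}. Monodromy actions are used throughout \cite{P1}, and the group $K$ below corresponds to the Galois closure of $\pi$, which is central to Pakovich's work on semiconjugate rational functions (see \cite{P2}). What we add is Lemma \ref{closed} and its use in place of the reduction.

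\section{Notations and idea of proof}

Fix $f$, $F$ and $\pi$ as above, and put
\[ N=\deg(\pi),\qquad P=\pi(S_\pi),\qquad X=S^2\setminus P. \]
Taking degrees in $f\pi=\pi F$ shows that $f$ and $F$ have the same degree $d\geq 2$. Choose $n\geq 1$ with
\begin{equation}\label{n}
d^n>N!\cdot N\cdot \#P,
\end{equation}
and write $g=f^n$ and $G=F^n$, so that $g\pi=\pi G$.

Local degrees multiply under composition and $F$ has no critical points. Hence
\begin{equation}\label{chain}
\deg(\pi,F^k(x))=\deg(f^k,\pi(x))\,\deg(\pi,x)\qquad\text{for all } x\in T^2,\ k\geq 1.
\end{equation}
Take $k=n$. The left side is at most $N$, and it is at least $2$ if either factor on the right is. Since $\pi$ is onto, we get
\begin{equation}\label{bound}
\deg(g,q)\leq N\ \text{ for all } q\in S^2,\qquad\text{and}\qquad g(S_g\cup P)\subset P.
\end{equation}
In particular both $\pi$ and $g$ are covering maps over $X$.

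The idea is the following. By \eqref{chain}, to compute $\deg(\pi,x)$ it is enough to find a point $x'\notin\pi^{-1}(P)$ with $G(x')=G(x)$. We want to do this for all $x$ in a fiber of $\pi$ at once, with all the points $x'$ again in a single fiber. Loops that act trivially on the fibers of $\pi$ will take us from one fiber to the other. There are enough of them because they form a subgroup of index at most $N!$, while $g$ has degree $d^n$.

\section{Closed lifts and local degrees}

\begin{defi}
A path $\delta:[0,1]\to S^2$ is \textit{regular} if $\delta(t)\in X$ for all $t<1$.
\end{defi}

Let $h$ be either $\pi$ or $g$. It is a covering map over $X$ and has the local form $w\mapsto w^k$ at every point, so a regular path $\delta$ has the usual lifting property:
\begin{itemize}
\item[(L)] Exactly one $h$-lift of $\delta$ starts at each point of $h^{-1}(\delta(0))$, and exactly $\deg(h,z)$ of these lifts end at each $z\in h^{-1}(\delta(1))$.
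\end{itemize}
We write $*$ for concatenation and $\overline{\delta}$ for the reverse of $\delta$.

\begin{lemma}\label{closed}
Every $q\in S^2$ is the final point of a regular path $\alpha$ such that all $\pi$-lifts of $g\alpha$ are closed.
\end{lemma}

\begin{proof}
Take a regular path $\delta$ from some point $b\in X$ to $g(q)$. For $u\in g^{-1}(b)$, let $\delta_u$ be its $g$-lift starting at $u$. By (L), one of these lifts, say $\delta_a$, ends at $q$. By (L) and \eqref{bound}, at most $N\cdot\#P$ of them end in $P$.

The fundamental group of $(X,b)$ acts by path lifting on $\pi^{-1}(b)$ and on $g^{-1}(b)$. The kernel $K$ of the first action has index at most $N!$. The second action is transitive, because $g^{-1}(X)$ is a sphere minus a finite set and so is connected. Therefore the $d^n$ points of $g^{-1}(b)$ are covered by at most $N!$ translates of the $K$-orbit of $a$. By \eqref{n}, this orbit has more than $N\cdot\#P$ points, so it contains a point $a'$ such that $\delta_{a'}$ ends in $X$.

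Choose a loop $\kappa$ in $X$, with class in $K$, that has a $g$-lift $\kappa'$ from $a'$ to $a$. Set
\[ \alpha=\overline{\delta_{a'}}*\kappa'*\delta_a,\qquad\text{so that}\qquad g\alpha=\overline{\delta}*\kappa*\delta. \]
The path $\alpha$ starts in $X$ and ends at $q$. For $0<t<1$ we have $g\alpha(t)\in X$, and so $\alpha(t)\in X$ by \eqref{bound}. Thus $\alpha$ is regular.

In any $\pi$-lift of $\overline{\delta}*\kappa*\delta$, the middle piece is closed, by the definition of $K$. So the last piece and the reverse of the first piece are $\pi$-lifts of $\delta$ starting at the same point. They coincide by (L), and hence the whole lift is closed.
\end{proof}

\begin{lemma}\label{fiber}
For every $q\in S^2$, the map $\pi$ has the same local degree at all points of $\pi^{-1}(q)$.
\end{lemma}

\begin{proof}
Take $\alpha$ as in Lemma \ref{closed} and put $q'=\alpha(0)\in X$. Let $x\in\pi^{-1}(q)$. By (L), some $\pi$-lift $\widetilde\alpha$ of $\alpha$ ends at $x$. It starts at a point $x'\in\pi^{-1}(q')$, where $\deg(\pi,x')=1$. Since $\pi G\widetilde\alpha=g\alpha$, the path $G\widetilde\alpha$ is closed, that is, $G(x)=G(x')$. Applying \eqref{chain} at $x$ and at $x'$ gives
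\[ \deg(g,q)\deg(\pi,x)=\deg(\pi,G(x))=\deg(\pi,G(x'))=\deg(g,q'). \]
So $\deg(\pi,x)=\deg(g,q')/\deg(g,q)$, which does not depend on $x$.
\end{proof}

\section{Example}

Nothing in this section is needed for the proof. It shows the path $\alpha$ in the example used in Section 4 of \cite{LX} to motivate the reduction step.

Let $T^2=\C/\Z[i]$ and $F(z)=2z$. Let $\pi$ be $F$ followed by the quotient map that identifies $z$ with $-z$. Then $N=8$, the fibers of $\pi$ are the sets $\pm z+\frac12\Z[i]$, and $\pi^{-1}(P)$ is $\frac14\Z[i]$, all taken modulo $\Z[i]$. The map $F$ is not injective on any fiber of $\pi$.

Take $q=\pi(0)$, and let $\beta$ be a path in $\C$ from $1$ to $0$ that meets $\frac14\Z[i]$ only at its two ends. For $n\geq 3$, the path $\alpha=\pi(2^{-n}\beta)$ is regular and ends at $q$. The $\pi$-lifts of $g\alpha=\pi\beta$ are the eight paths $\pm\beta+c$, with $c\in\frac12\Z[i]$, and all of them are closed in $T^2$. Here $G$ sends both $\pi^{-1}(q)$ and $\pi^{-1}(q')$ to the single point $0$. This collapse does no harm: $\deg(g,q')=2$ and $\deg(g,q)=1$, and the formula in Lemma \ref{fiber} gives local degree $2$ at each of the four points over $q$.

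\section{Parabolicity}\label{par}

\begin{proof}[Proof of Theorem \ref{teo}]
Let $\nu(q)$ be the common local degree of $\pi$ on $\pi^{-1}(q)$, given by Lemma \ref{fiber}. We first check that $\nu=\nu_f$. By \eqref{chain} with $k=1$, the function $\nu$ satisfies (b). Given $p\in S^2$, the set $g^{-1}(p)$ has at least $d^n/N>\#P$ points, by \eqref{bound} and \eqref{n}. So it contains a point $z\in X$, and \eqref{chain} gives
\[ \nu(p)=\deg(f^n,z). \]
This number is $1$ when $p\notin P_f$, so $\nu$ also satisfies (a), and $\nu_f\leq\nu$. On the other hand, applying (b) to $\nu_f$ along the orbit of $z$ shows that $\deg(f^n,z)$ divides $\nu_f(p)$. Hence $\nu_f=\nu$.

Every fiber $\pi^{-1}(p)$ therefore has $N/\nu_f(p)$ points, and the Riemann--Hurwitz formula for $\pi$ reads
\[ 0=\chi(T^2)=2N-\sum_{p\in P_f}\left(N-\frac{N}{\nu_f(p)}\right)=N\chi(\mathcal O_f). \qedhere \]
\end{proof}

\begin{thebibliography}{BM2}

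\bibitem[BM]{BM}
M. Bonk, D. Meyer. \textit{Expanding Thurston maps.} Mathematical Surveys and Monographs 225, American Mathematical Society, 2017.

\bibitem[BM2]{BM2}
M. Bonk, D. Meyer. \textit{Quotients of torus endomorphisms and Latt\`es-type maps.} Arnold Math. J. 6 (2020), no. 3--4, 495--521.

\bibitem[LX]{LX}
S. Llavayol, J. Xavier. \textit{Quotients of torus endomorphisms have parabolic orbifolds.} arXiv:2305.13044, 2023.

\bibitem[P1]{P1}
F. Pakovich. \textit{Functional equations in branched covering maps.} arXiv:2609.23613, 2026.

\bibitem[P2]{P2}
F. Pakovich. \textit{Semiconjugate rational functions: a dynamical approach.} arXiv:1707.02948, 2017.

\end{thebibliography}

\end{document}
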